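\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Globally Periodic Difference Equations without Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar difference equation is globally periodic if all of its solutions have a common period. Two basic open problems ask whether every such equation has an equilibrium, and whether every such equation is topologically conjugate to a linear one. We answer both in the negative, with real-analytic equations defined for all initial conditions. Linearization fails in every order $k\ge4$, which is sharp for smooth equations. In every order $k\ge15$ there are globally periodic equations with no equilibrium. These come from periodic diffeomorphisms of Euclidean space that have no fixed point, although their derivative is everywhere close to one orthogonal matrix.
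\end{abstract}

\section{Introduction}
\label{sec:INTRO}

Many nonlinear recurrences return to their initial values after a fixed number of steps, whatever those values are \cite{GrLa05,CGMM16}. Consider a difference equation of order $k$,
\begin{equation}
x_{n+k}=f(x_n,\ldots,x_{n+k-1}),
\label{eq:rec}
\end{equation}
where $f:\R^k\to\R$ is continuous. Its solutions correspond to orbits of the \emph{companion map}
\[
\hat f(x_0,\ldots,x_{k-1})=\big(x_1,\ldots,x_{k-1},f(x_0,\ldots,x_{k-1})\big).
\]
The equation is \emph{globally periodic}, or a \emph{$p$-cycle}, if $\hat f^{\,p}=\id$ for some $p\ge1$. Equations on $(0,\infty)$ are equivalent to equations on $\R$ by taking logarithms. Familiar examples, of periods $5$, $8$ and $9$, are
\[
x_{n+2}=\frac{1+x_{n+1}}{x_n},\qquad
x_{n+3}=\frac{1+x_{n+1}+x_{n+2}}{x_n},\qquad
x_{n+2}=|x_{n+1}|-x_n ,
\]
the first two on $(0,\infty)$.

Each of these has an \emph{equilibrium}, that is, a constant solution, or equivalently a fixed point of $\hat f$. Each is also \emph{linearizable}: $\hat f$ is topologically conjugate to a linear map. The work of Balibrea and Linero \cite{BaLi06,Li11} raised two problems; see also \cite{CGM12,GyHo13}.
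\begin{enumerate}
\item Does every globally periodic equation (\ref{eq:rec}) have an equilibrium?
\item Is every globally periodic equation (\ref{eq:rec}) linearizable?
\end{enumerate}

The earlier results known to us are all affirmative. An equilibrium exists when $p$ is a prime power, by Smith's fixed point theorem \cite{Sm41}. Gy\H{o}ri and Horv\'ath \cite{GyHo13} proved existence for linear inhomogeneous systems. Every globally periodic equation of order $k\le2$ is linearizable, the case $k=2$ being a consequence of Ker\'ekj\'art\'o's theorem \cite{CoKo94}. So is every smooth one of order three, because smooth actions of finite groups on $\R^3$ are conjugate to linear actions \cite{KwSc92}. For arbitrary $k$, Cima, Gasull and Ma\~nosas \cite{CGM12} proved linearizability when $p=k+1$, and for most of the examples in the literature.

For general periodic maps of $\R^k$ both answers have long been known to be negative. Bing \cite{Bi52} found an involution with a wild fixed set, and Giffen \cite{Gi66} found smooth periodic maps with knotted fixed sets. Kister \cite{Ki61,Ki63}, building on Conner and Floyd \cite{CoFl59}, found periodic maps with no fixed point. These examples do not decide the two problems, because all but one of the components of a companion map are prescribed. For instance, no involution of $\R^k$ with $k\ge3$ is conjugate to a companion map. A delay embedding \cite{Ta81} does not help either. It realizes a map on an invariant submanifold of a recurrence of higher order, whereas we need \emph{every} solution to be periodic.

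We show that both problems have negative answers, even for real-analytic $f$. For each $k\ge4$ there is a globally periodic equation that is not linearizable. By the results quoted above, no smooth equation of lower order has this property. For each $k\ge15$ there is a globally periodic equation with no equilibrium. These statements are Theorems \ref{th:knot} and \ref{th:main} in \S\ref{sec:MAIN}.

The main work is to construct a periodic diffeomorphism without fixed points whose derivative is uniformly close to a rotation $A$ of finite order. We start from $A$ composed with a short step of a flow that commutes with $A$. Such a flow preserves the axis of $A$, so orbits on the axis drift to infinity and must somehow be turned back. The drift makes this possible. It gives each orbit a phase, and a deflection that rotates with this phase is compatible with the map even though it does not commute with $A$.

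In \S\ref{sec:DELAY} we give a criterion for a map to be conjugate to a companion map, and in \S\ref{sec:KNOT} we build the four-dimensional example. Phase-dependent deflections are introduced in \S\ref{sec:GATES}, and the flow is constructed in \S\ref{sec:FLOW}. The theorems are deduced in \S\ref{sec:MAIN}. The two longest proofs are in an appendix. Smooth means $C^\infty$, all isotopies are smooth, and for a matrix-valued function $\|\cdot\|$ is the supremum of the Euclidean operator norm.

\section{Delay coordinates}
\label{sec:DELAY}

Near a matrix with simple eigenvalues, $k$ successive values of one scalar function form global coordinates.

\begin{lemma}
\label{le:delay}
Let $A$ be an orthogonal $k\times k$ matrix with $k$ distinct complex eigenvalues. There is an $\varepsilon>0$ such that every smooth periodic map $F:\R^k\to\R^k$ with $\|DF-A\|<\varepsilon$ is smoothly conjugate to $\hat f$ for some real-analytic $f:\R^k\to\R$.
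\end{lemma}

\begin{proof}
Since the eigenvalues are distinct, there is a linear function $q_0$ for which $\Psi_0=(q_0,q_0A,\ldots,q_0A^{k-1})$ is invertible. For a smooth function $q$ put
\[
\Psi=(q,q\circ F,\ldots,q\circ F^{k-1}).
\]
We have $\|D(F^j)-A^j\|\le(1+\varepsilon)^j-1$. Hence $\|\Psi_0^{-1}D\Psi-I\|\le\frac12$ when $\varepsilon$ and $\|Dq-q_0\|$ are small enough, depending only on $A$ and $q_0$. By the contraction principle $\Psi$ is then a diffeomorphism onto $\R^k$. Moreover $\Psi F\Psi^{-1}=\hat f$, where $f=q\circ F^k\circ\Psi^{-1}$.

Every smooth action of a finite group is smoothly equivalent to a real-analytic action \cite{Il95}. So the domain of $F$ has an analytic structure, compatible with its smooth structure, in which $F$ is analytic. Analytic functions on an analytic manifold are dense in the strong $C^1$ topology \cite[\S2.5]{Hi76}. We may therefore take $q$ analytic for this structure. Then $\Psi$ is an analytic diffeomorphism onto the standard $\R^k$, and $f$ is analytic.
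\end{proof}

The number $\varepsilon$ does not depend on the period of $F$. Both of our constructions use this by taking the period large after $\varepsilon$ is fixed.

\section{Knotted sets of periodic points}
\label{sec:KNOT}

We use a case of Pao's theorem on branched twist spins \cite{Pa78}; see also \cite[\S2]{FuIs23}. There is a smooth circle action on the standard $S^4$ with two fixed points, at which the weights are $2$ and $3$, and with the following property. The fixed set of the subgroup of order three is a fibered $2$-knot, and its fiber is the punctured double cover of $S^3$ branched along the trefoil. This fiber has fundamental group $\mathbb{Z}/3$, so the group of the knot has torsion.

Linearize the action near one fixed point, and use the disc theorem \cite[\S8.3]{Hi76} and an inversion to put that point at infinity. We obtain a smooth circle action $\tilde R_t$ on $\R^4=\C^2$ that agrees with
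\[
R_t=\mathrm{diag}(e^{2it},e^{3it})
\]
outside the ball of radius $\frac12$. The set $\Fix(\tilde R_{2\pi/3})$ is the plane $\{0\}\times\C$ with this knot tied in it. We now spread $\tilde R_{2\pi/3}$ along a long periodic orbit. Realizing a given map as a return map through many small perturbations is a classical device, going back at least to Ruelle and Takens \cite{RuTa71}.

\begin{lemma}
\label{le:knot}
For every $\varepsilon>0$ there are a smooth map $F:\R^4\to\R^4$ and an integer $d\ge1$ such that $\|DF-R_1\|<\varepsilon$, $F(0)=0$, $F^{3d}=\id$, and $\pi_1(\R^4\setminus\Fix(F^d))$ has torsion.
\end{lemma}

\begin{proof}
Let $d$ be a large prime. Choose an integer $a\equiv1\pmod 3$ with $|a-\frac{3d}{2\pi}|\le3$, and put $T=R_{2\pi a/(3d)}$. Then $T=R_1+O(1/d)$ and $T^d=R_{2\pi/3}$. Since $0<a<d$, the point $z=(0,1)$ has minimal period $d$ under $T$. Let $U$ be a closed ball about $z$, of radius $r<1$ so small that $U,TU,\ldots,T^{d-1}U$ are disjoint. Define an isotopy $h_s$, supported in the interior of $U$, by
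\[
h_s(z+rw)=z+rR_{-2\pi s/3}\tilde R_{2\pi s/3}(w),\qquad 0\le s\le1.
\]
Put
\[
F=T^{j+1}\,h_{(j+1)/d}\,h_{j/d}^{-1}\,T^{-j}\quad\text{on }T^jU,\qquad 0\le j<d,
\]
and $F=T$ elsewhere. Rescaling does not change first derivatives, so $\|DF-T\|=O(1/d)$ independently of $r$.

On $U$ we have $F^d=T^dh_1$, which is $\tilde R_{2\pi/3}$ in the coordinate $w$. The map $F^j$ conjugates this to $F^d$ on $T^jU$. Outside the balls $F^d=R_{2\pi/3}$. Thus $F^{3d}=\id$, and $\Fix(F^d)$ is a plane with a copy of the knot tied in each ball. By van Kampen's theorem the group of its complement is the free product of $d$ copies of the knot group, amalgamated along the infinite cyclic group of a meridian. Each factor injects, so this group has torsion.
\end{proof}

\section{Gates}
\label{sec:GATES}

We turn to maps without fixed points. Let $V=\C^7$ and $\zeta_n=e^{2\pi i/n}$. From now on $A$ is the orthogonal map of $\R^{15}=V\times\R$ given by
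\begin{equation}
A=\mathrm{diag}\big(\zeta_7,\ \zeta_8,\ \zeta_7^2,\ \zeta_7^3,\ \zeta_8^2,\ \zeta_8^3,\ \zeta_7\zeta_8\big)\oplus 1 .
\label{eq:A}
\end{equation}
It has order $56$. As a real matrix it has $15$ distinct eigenvalues, none equal to $-1$, and it fixes no nonzero point of $V$.

Let $\Delta(z)=e^{20}z$. We call a set, function, vector field or map \emph{symmetric} if it is preserved by $A$, and also by $\Delta$ outside some bounded set. The Euclidean derivative of a symmetric map or vector field takes the same value at $z$ and $\Delta z$ when $z$ is large. Estimates for symmetric objects therefore need only be made on a compact set. In particular, smooth symmetric vector fields are globally Lipschitz and complete. We fix a symmetric Riemannian metric, equal to $|dz|^2/|z|^2$ for large $z$.

Let $Y$ be a smooth symmetric vector field with flow $\varphi^t$, and let $\Sigma$ be a symmetric hypersurface transverse to $Y$. Suppose that $(u,t)\mapsto\varphi^t(u)$ is injective on $\Sigma\times(-\ell,\ell)$. We call its image a \emph{box}. For a small step size $\eta>0$, use the coordinate $\tau=t/\eta$ in the box. Then $A\varphi^\eta$ becomes
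\[
J(u,\tau)=(Au,\tau+1).
\]

\begin{definition}
A \emph{gate} on $\Sigma$ is a diffeomorphism $K=K_1$ of $\Sigma\times\R$ that is joined to $K_0=\id$ by an isotopy $K_s$ with the following properties.
\begin{enumerate}
\item[i)] Each $K_s$ commutes with $J$.
\item[ii)] Each $K_s$ is the identity outside $C\times\R$, for one symmetric set $C\subset\Sigma$ that is closed in $\R^{15}$.
\item[iii)] Each $K_s$ commutes with $\Delta\times\id$ for $u$ outside one bounded set.
\end{enumerate}
\end{definition}

Products and inverses of gates are gates. A gate need not commute with $A\times\id$, so it can move points off the axis of $A$. Nevertheless any gate can be inserted into a slow flow by a small perturbation. This is related to the cancellation of Mather invariants by Bonatti, Crovisier, Vago and Wilkinson \cite{BCVW08}.

\begin{lemma}
\label{le:insert}
Let $K$ be a gate on $\Sigma$, let $\cI\subset(-\ell,\ell)$ be a compact interval of positive length, and let $\varepsilon>0$. For every sufficiently small $\eta>0$ there is a diffeomorphism $Q$ of $\Sigma\times\R$ such that, with $t=\eta\tau$:
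\begin{enumerate}
\item[i)] $Q=\id$ for $t$ to the left of $\cI$, and $Q=K$ for $t$ to the right of $\cI$;
\item[ii)] $E=J^{-1}QJQ^{-1}$ is the identity outside $\{u\in C',\ t\in\cI\}$, where $C'\subset\Sigma$ is closed in $\R^{15}$, so $E$ extends by the identity to a diffeomorphism of $\R^{15}$;
\item[iii)] this extension satisfies $\|DE-I\|<\varepsilon$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{sec:PROOFS}. In the box, the perturbed map $A\varphi^\eta E$ equals $QJQ^{-1}$. An orbit that enters as $n\mapsto J^nx$ therefore leaves as $n\mapsto J^nKx$.

\section{A reversible flow}
\label{sec:FLOW}

Let $S$ be the unit sphere of $V$. The topological input is the following version of the construction of Conner and Floyd \cite{CoFl59} and Kister \cite{Ki63}. We include a proof because we need it for a matrix with simple eigenvalues.

\begin{lemma}
\label{le:CF}
There are a compact $A$-invariant set $N\subset S$ with nonempty interior, a smooth closed $13$-ball $B\subset S$, and a diffeomorphism $g$ of $S$, equivariantly isotopic to the identity, such that $g(N)\subset\mathrm{int}\,B$ and $B\subset\mathrm{int}\,N$.
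\end{lemma}

\begin{proof}
Write $V=\C^2\times\C^5$. Let $X$ be the unit sphere of $\C^2$, and put $N=\{(z,w)\in S:|w|\le\frac12\}$. This is a tubular neighborhood of $X$.

The normalization of $(z_1^8,\bar z_2^{\,7})$ is an equivariant self-map of $X$ of degree $-56$. The action preserves orientation and is free where $z_1z_2\ne0$. Alter the map in a small ball there so as to add one to the degree, and make the corresponding alteration in the other $55$ translates of the ball. This gives a smooth equivariant map $h:X\to X$ of degree zero, which is null-homotopic.

The map
\[
j(z)=(z_1^2,\ z_1^3,\ z_2^2,\ z_2^3,\ z_1z_2)\in\C^5
\]
is equivariant by (\ref{eq:A}), and $z\in X$ can be recovered smoothly from any positive multiple of $j(z)$. Indeed, where $z_2\ne0$ we have $z_2=j_4/j_3$ and $z_1=z_2j_5/j_3$, and similarly where $z_1\ne0$. Project the maps
\[
\big((1-s)z,\ s\,j(z)\big),\quad 0\le s\le1,\qquad\text{followed by}\qquad
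\big(s\,h(z),\ (1-s)j(z)\big),\quad 0\le s\le s_0<1,
\]
radially to $S$. The result is an equivariant isotopy of embeddings of $X$. For $s_0$ near $1$ it ends at a sphere $X'\subset\mathrm{int}\,N$ that is null-homotopic in $\mathrm{int}\,N$. Homotopic embeddings of $S^3$ in a manifold of dimension at least $8$ are isotopic, by general position. By isotopy extension, $X'$ lies in the interior of a smooth ball $B\subset\mathrm{int}\,N$.

Extend the isotopy from $X$ to $X'$ to all of $S$, averaging the generating vector field to make it equivariant. Precede it by the equivariant isotopy that multiplies $w$ by a small constant and normalizes. The resulting map $g$ takes $N$ into as small a neighborhood of $X'$ as we wish.
\end{proof}

Put $N_i=g^i(N)$ and $B_i=g^i(B)$, so that $N_{i+1}\subset\mathrm{int}\,B_i$ and $B_i\subset\mathrm{int}\,N_i$. The sets $N_i$ are $A$-invariant, but the balls $B_i$ are not. Let $W_\rho$ be a smooth $A$-invariant vector field on $S$, of period one in $\rho\in\R$, whose evolution $g_\rho$ satisfies $g_0=\id$ and $g_1=g$.

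On $\R^{15}$ we use the logarithmic radius $\rho$ and the latitude $\lambda$:
\[
z=e^\rho(\omega\cos\lambda,\ \sin\lambda),\qquad \omega\in S,\quad|\lambda|\le\tfrac\pi2 .
\]
We identify $V$ with $V\times\{0\}$, and write $\iota$ for the reflection in $V$. Let $Z=\partial_\rho+W_\rho$. Choose a smooth $A$-invariant function $\psi:S\to[0,1]$ equal to $1$ on $N_1$ and to $0$ outside $N$, and set
\[
m(\omega)=1+\sum_{n\ge0}\big(1-\psi(g^n\omega)\big),\qquad
\sigma(\omega,\rho)=\rho-m(g_\rho^{-1}\omega).
\]
For $n\ge0$, we have $m(\omega)\le n+2$ if $g^n\omega\in N$, and $m(\omega)\ge n+2$ otherwise. Where $m$ is finite the sum is locally finite. Hence $\sigma$ is continuous with values in $[-\infty,\rho-1]$. Where it is finite, it is smooth and $Z\sigma=1$. The same two inequalities show that for integers $\rho\ge5$,
\begin{equation}
\omega\in N_3\ \Rightarrow\ \sigma\ge1,\qquad\qquad \sigma>3\ \Rightarrow\ \omega\in N_5 .
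\label{eq:sigmaN}
\end{equation}
With $\omega_0=g_\rho^{-1}\omega$ we have $\sigma(\omega,\rho+1)=\sigma(\omega,\rho)+\psi(g^{-1}\omega_0)$. The last term vanishes unless $\omega_0\in N_1$, in which case $\sigma(\omega,\rho)=\rho-1$. So $\min(\sigma,1)$ has period one in $\rho$ for $\rho\ge2$, and is symmetric.

Choose three smooth functions as follows.
\begin{itemize}
\item $\beta$ is odd and nondecreasing, $\beta(x)=x$ near $0$, and $\beta(x)=\frac1{10}$ for $x\ge1$. We set $\beta(-\infty)=-\frac1{10}$.
\item $a(\lambda)$ is odd, positive for $\lambda>0$, equal to $\lambda$ for $|\lambda|\le1$, and constant near $\pm\frac\pi2$.
\item $\chi(\lambda)$ is even, equal to $1$ for $|\lambda|\le1$, and zero near $\pm\frac\pi2$.
\end{itemize}
For $\rho\ge0$ define
\begin{equation}
Y=a(\lambda)\big(\partial_\rho+\chi(\lambda)W_\rho\big)-\chi(\lambda)\,\beta(\sigma)\,\partial_\lambda .
\label{eq:Y}
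\end{equation}
On the ball $|z|\le e^{-1}$ let $Y$ be the constant field $(0,1)\in V\times\R$. For $-1\le\rho\le0$ take a convex combination of the two, with weights depending smoothly on $\rho$. The field $Y$ is smooth and symmetric, and has the following properties.
\begin{enumerate}
\item[(Y1)] We have $\iota_*Y=-Y$, and $\dot\rho>0$ in the upper half-space $\lambda>0$.
\item[(Y2)] The field crosses $V$ transversally upwards on $V_\uparrow=\{0\}\cup\{z\in V:\sigma<0\}$ and downwards on $V_\downarrow=\{z\in V:\sigma>0\}$. It vanishes on $M=\{z\in V:\sigma=0\}$, and $0\notin M$.
\item[(Y3)] Let $r=(\sigma^2+\lambda^2)^{1/2}$. For small $r_0>0$, the tube $r<r_0$ is the product of $M$ and a disc, the coordinate in $M$ being constant along $Z$ and $\partial_\lambda$. There the flow is the rotation $\dot\sigma=\lambda$, $\dot\lambda=-\sigma$ of the disc.
\item[(Y4)] In the strip $\rho\ge0$, $0<\lambda\le1$, trajectories satisfy
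\[
\frac{d\sigma}{d\rho}=1\quad(\text{or }\sigma\equiv-\infty),\qquad \frac{d}{d\rho}\frac{\lambda^2}{2}=-\beta(\sigma).
\]
\end{enumerate}

Some trajectories, such as the vertical axis, never come back down to $V$. We intercept them on the hemispheres
\[
\Sigma_n=\{\rho=20n,\ \lambda>0\},\qquad n\ge1,
\]
each identified with the open unit hemisphere $\cD$. Define $A$-invariant subsets of $\cD$ by
\[
L=\{\lambda\ge\tfrac12\},\qquad C_i=\{\omega\in N_i,\ 0<\lambda\le\lambda_i\},\qquad
(\lambda_3,\lambda_4,\lambda_5)=(1,\tfrac34,\tfrac12).
\]

\begin{lemma}
\label{le:capture}
A trajectory that runs from $\Sigma_n$ to $\Sigma_{n+1}$ within the upper half-space starts outside $C_3$ and ends in $C_5\cup L$.
\end{lemma}

\begin{proof}
On $C_3$ we have $\sigma\ge1$, by (\ref{eq:sigmaN}). By (Y4), $\lambda^2/2$ then decreases at rate $\frac1{10}$, so $\rho$ increases by at most $5$ while $\lambda>0$. This proves the first claim.

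Suppose that the trajectory ends with $\lambda<\frac12$. Along any arc in the strip of (Y4), $\rho$ increases by at most $5$ while $\sigma\le-1$, by at most $2$ while $|\sigma|\le1$, and by at most $5$ while $\sigma\ge1$. Since $12<20$, there is a last moment at which $\lambda=1$. At that moment $\dot\lambda\le0$, so $\sigma\ge0$. Afterwards $\lambda^2/2$ falls by more than $\frac38$, at a rate of at most $\frac1{10}$. Hence $\sigma>\frac{15}4$ at the end, and $\omega\in N_5$ by (\ref{eq:sigmaN}).
\end{proof}

We therefore want to move $C_5\cup L$ into $C_3$. No equivariant map can do so, since $L$ contains a fixed point of $A$ and $C_3$ does not. A gate can.

\begin{lemma}
\label{le:gate}
There is a gate on $\bigcup_n\Sigma_n$ of the form $K(u,\tau)=(k_\tau(u),\tau)$, the same on every $\Sigma_n$, such that $k_\tau(C_5\cup L)\subset C_3$ for all $\tau\in\R$.
\end{lemma}

\begin{proof}
Let $i\in\{3,4\}$ and let $L^*\subset\cD$ be compact. We first find a compactly supported isotopy $\kappa_s$ of $\cD$, with $\kappa_0=\id$, such that
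\begin{equation}
\kappa_s(C_{i+1})\subset C_i\quad(0\le s\le1),\qquad \kappa_1(L^*)\subset C_i .
\label{eq:kappa}
\end{equation}
By the disc theorem, an isotopy of $S$ carries $B_i$ to a half-sphere $\{\omega_1\ge0\}$, where $\omega_1$ is a real coordinate. It carries $N_{i+1}$ into $\{\omega_1\ge2c\}$ for some $c\in(0,\frac12)$. Apply its final map on all latitudes $\lambda\le1$, and taper it off before the pole. Then identify $\cD$ with the open unit ball of $V$ by $y=\varrho(\lambda)\omega$. Here $\varrho:[0,\frac\pi2]\to[0,1]$ is a decreasing diffeomorphism, equal to $\frac\pi2-\lambda$ near the pole, with $\varrho(\lambda_{i+1})=\frac12$ and $\varrho(\lambda_i)=c$.

In these coordinates the convex set $P=\{|y|<1,\ y_1\ge c\}$ satisfies $C_{i+1}\subset P\subset C_i$. Take $y^*\in\mathrm{int}\,P$, and a smooth compactly supported $\mu\ge0$ that is positive on the convex hull of $L^*\cup\{y^*\}$. The forward flow of $\mu(y)(y^*-y)$ maps $P$ into itself and eventually carries $L^*$ into $P$. This gives (\ref{eq:kappa}).

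Let $\kappa_s$ be such an isotopy for $i=4$ and $L^*=L$. Let $L'$ be a compact $A$-invariant set containing $L$ and the support of this isotopy, and let $\kappa'_s$ be such an isotopy for $i=3$ and $L^*=L'$. Then $\kappa''_s=A\kappa'_sA^{-1}$ has the same properties as $\kappa'_s$. For $0\le\tau\le1$ let $k_\tau$ run through the four paths
\[
\kappa'_1\ \longrightarrow\ \kappa'_1\kappa_1\ \longrightarrow\ \kappa_1\ \longrightarrow\ \kappa''_1\kappa_1\ \longrightarrow\ \kappa''_1 ,
\]
varying one subscript at a time and pausing at the ends of each path. Extend by $k_{\tau+1}=Ak_\tau A^{-1}$. Then $K$ is smooth and commutes with $J$. Multiplying all subscripts of $\kappa$, $\kappa'$ and $\kappa''$ by a parameter in $[0,1]$ shows that it is a gate.

For $0\le\tau\le1$, the first factor applied maps $C_5$ into $C_4$, and the second maps $C_4$ into $C_3$. At least one factor has subscript $1$. If the first does, then $L$ goes into $C_4$ and then into $C_3$. If the second does, then $L$ goes into $L'$ and then into $C_3$. The other values of $\tau$ follow by invariance.
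\end{proof}

For $c\in\R$, a \emph{broken trajectory of rate $c$} is a path $(z(t),\tau(t))$ over the upper half-space that satisfies $\dot z=Y(z)$ and $\dot\tau=-c$, except that $K$ is applied at each crossing of a hemisphere $\Sigma_n$.

\begin{lemma}
\label{le:transit}
Every maximal broken trajectory runs from $V_\uparrow\times\R$ to $V_\downarrow\times\R$ in finite time. The resulting transit map
\[
H_c:V_\uparrow\times\R\to V_\downarrow\times\R
\]
is a diffeomorphism that depends smoothly on $c$. It commutes with $J$, and with $\Delta\times\id$ over the complement of a bounded set that does not depend on $c$.
\end{lemma}

\begin{proof}
Since $\rho$ increases, the hemispheres are crossed in order. By Lemmas \ref{le:capture} and \ref{le:gate}, a broken trajectory leaves the second of two successive crossings from $C_3$, and so has no third crossing. In particular $\rho$ is bounded above along it.

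Suppose that it stays in the upper half-space for infinite forward or backward time. Then an unbroken, bounded half-trajectory does so. On its limit set $|z|$ is constant, so by (Y1) this nonempty invariant set lies in $V$, and by (Y2) it lies in $M$. This is impossible by (Y3). Thus both ends lie on $V\setminus M$, and by (Y2) the path runs from $V_\uparrow$ to $V_\downarrow$.

All crossings are transversal, and $K$ is the identity near the edge of each hemisphere. So $H_c$ is smooth, jointly in $c$ and the initial point. Following paths backwards gives a smooth inverse. Both $Y$ and $K$ respect $J$. They also respect $\Delta$ far from the origin, where $\rho$ varies by at most $60$ along a broken trajectory. This gives the last statement.
\end{proof}

\section{Periodic equations that are not linearizable}
\label{sec:MAIN}

We close up the orbits by placing the mirror image of $K^{-1}$ in the lower half-space, much as in Wilson's plug \cite{Wi66}. The two halves do not cancel, because an orbit meets the two gates at different phases. In fact the return map is $H_cH_{-c}^{-1}$, where $1/c$ is the step size. However, letting $c$ tend to zero deforms this map to the identity. Up to a shift of $\tau$ it is therefore itself a gate, and Lemma \ref{le:insert} can remove it. The details, given in Appendix \ref{sec:PROOFS}, yield the following.

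\begin{lemma}
\label{le:free}
Let $A$ be given by (\ref{eq:A}). For every $\varepsilon>0$ there is a smooth periodic diffeomorphism $F$ of $\R^{15}$ that has no fixed point and satisfies $\|DF-A\|<\varepsilon$.
\end{lemma}

To pass to higher orders we take products with linear maps. For $n\ge0$ let $P_n$ be the orthogonal $n\times n$ matrix made of $\lfloor n/2\rfloor$ plane rotations, through the angles $2\pi/16,\,2\pi/32,\ldots$, together with an entry $-1$ if $n$ is odd. Its order is a power of two. Its eigenvalues are distinct, and differ from those of $A$ and of $R_1$.

\begin{theorem}
\label{th:knot}
For every $k\ge4$ there is a real-analytic function $f:\R^k\to\R$ such that (\ref{eq:rec}) is globally periodic and has an equilibrium, but is not linearizable.
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{le:delay} for the matrix $R_1\oplus P_{k-4}$, and take $F$ and $d$ from Lemma \ref{le:knot}. Then $F\times P_{k-4}$ is periodic, fixes the origin, and is conjugate to an analytic companion map. Let $n$ be the order of $P_{k-4}$. As $n$ is prime to three,
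\[
\Fix\big((F\times P_{k-4})^{dn}\big)=\Fix(F^d)\times\R^{k-4},
\]
and the fundamental group of the complement of this set has torsion. On the other hand, the fixed set of a power of a linear map is a linear subspace. Each component of its complement has trivial or infinite cyclic fundamental group.
\end{proof}

\begin{theorem}
\label{th:main}
For every $k\ge15$ there is a real-analytic function $f:\R^k\to\R$ such that (\ref{eq:rec}) is globally periodic and $f(x,\ldots,x)\ne x$ for all $x\in\R$.
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{le:delay} for the matrix $A\oplus P_{k-15}$, and take $F$ from Lemma \ref{le:free}. Then $F\times P_{k-15}$ is periodic, has no fixed point, and is conjugate to an analytic companion map.
\end{proof}

\section{Conclusions}
\label{sec:CONC}

Global periodicity of a scalar difference equation forces neither an equilibrium nor a linearization, even for analytic equations. Substituting $y_n=e^{x_n}$ gives the same conclusions for equations on $(0,\infty)$. For smooth equations the linearization problem is now decided in every order: all globally periodic equations of order $k$ are linearizable if and only if $k\le3$.

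Some finer questions remain. We do not know whether every merely continuous, globally periodic equation of order three is linearizable. The order $15$ in Theorem \ref{th:main} comes from the convenient embedding used in Lemma \ref{le:CF}, and we do not claim that it is the least possible. Finally, our periods are large and our functions are not given by closed formulas, so the constructions say nothing about rational equations.

\appendix

\section{Proofs for Sections \ref{sec:GATES} and \ref{sec:MAIN}}
\label{sec:PROOFS}

\begin{proof}[Proof of Lemma \ref{le:insert}]
We treat products first, then two special kinds of gate, and finally factor a general gate. Every map below commutes with $\Delta\times\id$ over the complement of a bounded set that does not depend on the small parameters. So it suffices to make estimates for $u$ in a compact subset of $\Sigma$. There, closeness to the identity in $C^1$ in the coordinates $(u,t)$ implies the same in Euclidean coordinates. Note also that the vector field generating the isotopy of a gate has period $56$ in $\tau$, and hence is bounded in the symmetric metric. Thus the isotopy changes $\tau$ by $O(1)$ and $t$ by $O(\eta)$.

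\medskip\noindent
{\bf Step 1:} {\em Products.}\\
Suppose that $K=K''K'$. Choose disjoint intervals $\cI'$ and $\cI''$ in the interior of $\cI$, with $\cI'$ on the left. Suppose that $Q'$ and $Q''$ satisfy the conclusions for $K'$ on $\cI'$ and for $K''$ on $\cI''$. For small $\eta$, the map $Q=Q''Q'$ satisfies (i). The maps $E'$ and $Q''$ have disjoint supports, so
\[
QJQ^{-1}=Q''JE'(Q'')^{-1}=JE''E' .
\]
The maps $E'$ and $E''$ also have disjoint supports. Hence (ii) and (iii) hold, with the same $\varepsilon$. The same argument applies to any finite product.

\medskip\noindent
{\bf Step 2:} {\em Gates that do not involve the phase.}\\
Suppose that $K_s(u,\tau)=(\Gamma_s(u),\tau)$, so that $\Gamma_s$ commutes with $A$. Let $w(t)$ increase smoothly from $0$ to $1$, with $w'$ supported in the interior of $\cI$. In the coordinates $(u,t)$ put $Q(u,t)=(\Gamma_{w(t)}(u),t)$. Then
\[
E(u,t)=\big(\Gamma_{w(t+\eta)}\Gamma_{w(t)}^{-1}(u),\ t\big),
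\]
which tends to the identity in $C^1$ as $\eta\to0$.

\medskip\noindent
{\bf Step 3:} {\em Gates supported over small balls.}\\
By a \emph{ball system} we mean a symmetric, locally finite union $U$ of disjoint closed geodesic balls in $\Sigma$, each lying in a normal coordinate chart about its center. Suppose that $K_s$ is supported in $U\times\R$, and let $\xi_s$ be its generating vector field. Let $Q_{t_0,\eta}$ be the time-one map of
\[
w(t_0+\eta\tau)\,\xi_s ,
\]
and put $Q=Q_{0,\eta}$. Then (i) and (ii) hold for small $\eta$.

Since $\xi_s$ is $J$-invariant, $J^{-1}Q_{t_0,\eta}J=Q_{t_0+\eta,\eta}$. The map $J^{56}$ is a translation in $\tau$. After conjugating by a power of it, we may assume that $\tau\in[0,56]$ and that
\[
E=Q_{t_0+\eta,\eta}\,Q_{t_0,\eta}^{-1},
\]
with $t_0$ bounded. This expression is smooth in $(u,\tau,t_0,\eta)$ and is the identity at $\eta=0$. So $E=\id+O(\eta)$ in $C^1$ in the coordinates $(u,\tau)$. In the coordinates $(u,t)$, with normal coordinates for $u$, this reads
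\[
DE=\begin{pmatrix}I+O(\eta)&O(1)\\O(\eta^2)&1+O(\eta)\end{pmatrix}.
\]

The upper right block is not small, so we first shrink the balls. For $0<\gamma<1$, let $\Gamma$ be a gate of the kind in Step 2 that acts on each ball of $U$ by $u\mapsto\gamma u$. It is obtained from a radial isotopy in slightly larger balls. Then $\Gamma Q\Gamma^{-1}$ satisfies (i) and (ii) for the gate $\Gamma K\Gamma^{-1}$. The associated perturbation is $\Gamma E\Gamma^{-1}$. It moves points by $O(\eta)$ and has derivative
\[
\begin{pmatrix}I+O(\eta)&O(\gamma)\\O(\eta^2/\gamma)&1+O(\eta)\end{pmatrix},
\]
with constants independent of $\gamma$. Now write $K=\Gamma^{-1}(\Gamma K\Gamma^{-1})\Gamma$. Assign three subintervals of $\cI$ to the three factors, then choose $\gamma$ small, and then $\eta$ small. The estimate just made treats the middle factor, Step 2 treats the other two, and Step 1 gives the result for $K$.

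\medskip\noindent
{\bf Step 4:} {\em General gates.}\\
We use the standard fragmentation argument. The set $C$ in the definition of a gate is covered by the interiors of finitely many ball systems $U_1,\ldots,U_n$. To see this, cover a large compact part of $C$ by $A$-orbits of small balls. Cover the next fundamental shell of $\Delta$ in the same way, and adjoin to each of the latter orbits its forward images under $\Delta$. Choose smooth symmetric functions $\pi_i\ge0$, supported in $\mathrm{int}\,U_i$, whose sum is $1$ on $C$.

The supports of the $\pi_i$ are at a positive distance $d_0$ from the complements of the $U_i$. By Step 1 we may subdivide the isotopy, and so assume that the $u$-component of its generator $\xi_s$ has length less than $d_0/2$. Let $K^{(i)}_s$ be generated by $(\pi_1+\cdots+\pi_i)\xi_s$. Then $K^{(0)}_s=\id$ and $K^{(n)}_s=K_s$. A path of $K^{(i)}_s$ that starts over the complement of $U_i$ never meets the support of $\pi_i$, so it is also a path of $K^{(i-1)}_s$. Hence $(K^{(i-1)}_s)^{-1}K^{(i)}_s$ is supported in $U_i\times\R$. Thus $K$ is a finite product of gates of the kind in Step 3.
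\end{proof}

\begin{proof}[Proof of Lemma \ref{le:free}]
Let $Y$ be the field of \S\ref{sec:FLOW}, and let $K$ be the gate of Lemma \ref{le:gate}. Choose $\varepsilon'>0$ with $(1+\varepsilon')^2<1+\varepsilon$. We write $\Theta_b(u,\tau)=(u,\tau+b)$. This shift commutes with $J$, and equals $J^b$ when $b$ is a multiple of $56$.

\medskip\noindent
{\bf Step 1:} {\em Three boxes and the first two gates.}\\
Choose $\lambda_*>0$ so that the isotopy of $K$ is supported in $\lambda>2\lambda_*$, and let $\Sigma$ be the part of $\bigcup_n\Sigma_n$ with $\lambda>\lambda_*$. Take $r_0<\lambda_*/2$ in (Y3). For small $\ell\in(0,1)$ the hypersurfaces $\Sigma$, $\iota\Sigma$ and $V_\downarrow$ define three disjoint boxes, lying in $\lambda>\lambda_*/2$, $\lambda<-\lambda_*/2$ and $|\lambda|<\lambda_*/2$ respectively. This follows from transversality and symmetry, and near $M$ from (Y3).

Let $\delta>0$ be small, with $2\pi/\delta$ a multiple of $56$. Apply Lemma \ref{le:insert} with step size $\delta$ and $\cI=[-\ell/4,\ell/4]$ to the gate $K$ on $\Sigma$, and to the gate $\iota K^{-1}\iota$ on $\iota\Sigma$. Here $\iota$ does not act on $\tau$. We obtain $E_1$ and $E_2$ with $\|DE_i-I\|<\varepsilon'$. We also require $\delta<\ell/10$ and $e^{c_0\delta}<1+\varepsilon'$, where $c_0$ is the constant in Step 3.

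\medskip\noindent
{\bf Step 2:} {\em The return map is a shifted gate.}\\
Define broken trajectories in the lower half-space as before, using $\iota K^{-1}\iota$. By (Y1), one of rate $c$ is the mirror image, run backwards, of an upper one of rate $-c$. So the lower transit map from $V_\downarrow\times\R$ to $V_\uparrow\times\R$ is $H_{-c}^{-1}$, and the return map to $V_\downarrow\times\R$ is $H_cH_{-c}^{-1}$. Put
\[
G_c=\Theta_{2\pi c}\,H_cH_{-c}^{-1}.
\]
Then $G_0=\id$. Trajectories in the tube $r<r_0$ meet no gate and close after time $2\pi$, so every $G_c$ is the identity over $\{\sigma<r_0\}$. By Lemma \ref{le:transit}, the family $G_c$, $0\le c\le1/\delta$, shows that $G=G_{1/\delta}$ is a gate on $V_\downarrow\cap\{\sigma>r_0/2\}$.

\medskip\noindent
{\bf Step 3:} {\em Slow down and insert $G^{-1}$.}\\
The gate $G$ depends on $\delta$, so inserting its inverse requires a smaller step size $\eta<\delta$. Fix a smooth even function $w_0:\R\to[0,1]$, equal to $0$ for $|t|\le\ell/3$ and to $1$ for $|t|\ge2\ell/3$. Define a speed $\bar b$ on $\R^{15}\setminus M$ by
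\[
\bar b=\eta+(\delta-\eta)w_0(t)
\]
in the third box, and $\bar b=\delta$ elsewhere. Compared with $\delta Y$, the field $\bar bY$ takes the extra time
\[
d=\int_0^\ell\Big(\frac1{\bar b(t)}-\frac1\delta\Big)\,dt
\]
to cross each half of this box. The number $d$ is continuous in $\eta$ and tends to infinity as $\eta\to0$. Choose $\eta$ so that $d$ is a multiple of $56$, and so small that Lemma \ref{le:insert} applies to $G^{-1}$ with $\cI=[-\ell/4,\ell/4]$. This gives $E_3$ with $\|DE_3-I\|<\varepsilon'$. Set
\[
p=\frac{2\pi}{\delta}+2d,
\]
which is a multiple of $56$.

The function $\bar b$ is discontinuous at $M$, so we smooth it without changing the periods. In the tube it depends only on the angle $\theta$ of the rotation (Y3), and $\int_0^{2\pi}d\theta/\bar b=p$. For $0\le\nu\le1$ let $b_\nu(\theta)=\alpha(\nu)+\nu\bar b(\theta)$, where $\alpha(\nu)\ge0$ is determined by
\[
\int_0^{2\pi}\frac{d\theta}{b_\nu(\theta)}=p .
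\]
Then $\alpha$ is smooth and $\alpha(1)=0$. Differentiating shows that $-\alpha'(\nu)$ is a weighted average of $\bar b$, so $|\alpha'|\le\delta$ and $0<b_\nu\le\delta$. Fix a smooth function $\nu(r)\in[0,1]$, equal to $0$ near $r=0$ and to $1$ for $r\ge r_0/2$. Put $b=b_{\nu(r)}(\theta)$ in the tube and $b=\bar b$ elsewhere.

The function $b$ is smooth, positive and symmetric. It and its gradient in the symmetric metric are $O(\delta)$, uniformly in $\eta$. Hence $\|D(bY)\|\le c_0\delta$, where $c_0$ depends only on $Y$, $\ell$, $r_0$ and the fixed cutoff functions. Let $\Phi^t$ be the flow of $bY$, and define the diffeomorphism
\[
F=A\,\Phi^1E_1E_2E_3 .
\]
The $E_i$ have disjoint supports and $\|D\Phi^1-I\|\le e^{c_0\delta}-1<\varepsilon'$. Therefore $\|DF-A\|<\varepsilon$.

\medskip\noindent
{\bf Step 4:} {\em Periodicity.}\\
The inner tube $r\le r_0/2$ is invariant, and on it $F=A\Phi^1$. There $\Phi^p=\id$. Since $A$ commutes with $\Phi^1$ and $A^p=I$, we get $F^p=\id$ on the inner tube.

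Outside the inner tube $b=\bar b$. For $u$ on one of $\Sigma$, $\iota\Sigma$, $V_\uparrow$ and $V_\downarrow$, write $[u,\tau]=\Phi^\tau(u)$. Then $A\Phi^1[x]=[Jx]$. On the supports of the $E_i$, this $\tau$ is the coordinate used in Lemma \ref{le:insert}. Let $(z_n)$ be an orbit of $F$ outside the inner tube. While it avoids these supports it has the form $z_n=[J^nx]$, and we call $x$ its \emph{label}. Labels obey two rules.
\begin{enumerate}
\item[a)] If $\Phi^T(u)=u'$ lies on the next hypersurface, then $(u,\tau)$ and $(u',\tau-T)$ label the same sequence.
\item[b)] While the orbit crosses a box, $z_n=[QJ^nx]$ for the corresponding $Q$. So it leaves after finitely many steps, and its outgoing label is the image of its incoming label under the inserted gate.
\end{enumerate}
Thus the label moves along broken trajectories of rate $1/\delta$, with an additional shift $\Theta_{-d}$ in each half of the third box. By Lemma \ref{le:transit}, the orbit crosses the third box repeatedly.

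Let $x\in V_\downarrow\times\R$ be the outgoing label at one such crossing. The outgoing label at the next one is
\[
G^{-1}\,\Theta_{-d}\,\big(\Theta_{-2\pi/\delta}\,G\big)\,\Theta_{-d}\,x=J^{-p}x,
\]
because all three shifts are powers of $J$ and so commute with $G$. Choose $n$ so that $z_n=[J^nx]$ lies in the part $\ell/2<t<\ell$ of the box during the first crossing. During the second crossing the orbit is in that part at time $n+p$, and
\[
z_{n+p}=[J^{n+p}J^{-p}x]=z_n .
\]
As $F$ is invertible, $F^p$ fixes the entire orbit. Hence $F^p=\id$ on $\R^{15}$.

\medskip\noindent
{\bf Step 5:} {\em Absence of fixed points.}\\
Every orbit outside the inner tube visits both ends of the third box, so it is not a single point. In the inner tube, away from $M$, the map $F$ advances $\theta$ by an amount in $(0,\delta]$. On $M$ we have $F=A$, and $M\subset V\setminus\{0\}$ contains no fixed point of $A$.
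\end{proof}

\end{document}
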